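# Permutation tableaux and the exclusion process: a proof by closed walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corteel and Williams proved that permutation tableaux give the stationary distribution of the partially asymmetric exclusion process (PASEP). We give a short proof for all values of the parameters α, β, q. The pairs (tableau, transition) split into closed walks along which weight × rate is constant, and stationarity follows at once. The explicit matrix formula of Corteel and Williams then follows in a few lines. The proof uses neither the matrix ansatz nor any commutation relation between matrices.

## 1. The theorem

**The PASEP.** Fix $n\ge1$, $\alpha,\beta>0$ and $q\ge0$. A state is a word of length $n$ in the letters $\bullet$ (particle) and $\circ$ (hole). For arbitrary words $x,y$, the transitions are:

| name | transition | rate |
|---|---|---|
| right hop | $x{\bullet}{\circ}y\to x{\circ}{\bullet}y$ | $1$ |
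| left hop | $x{\circ}{\bullet}y\to x{\bullet}{\circ}y$ | $q$ |
| entry | ${\circ}y\to{\bullet}y$ | $\alpha$ |
| exit | $x{\bullet}\to x{\circ}$ | $\beta$ |

We count left hops as transitions even when $q=0$. Every state can reach, and be reached from, the state with no particles without using left hops. So the stationary distribution is unique. The discrete-time chain of [2] has these rates divided by $n+1$ as its transition probabilities, so it has the same balance equations.

**Shapes.** The *shape* of a word $\tau$ is the Young diagram whose south-east border, read from the north-east end, spells ${\bullet}\tau$. Here $\bullet$ is a step south and $\circ$ is a step west. Empty rows are allowed.

Thus there is a top row, followed by one row for each particle. There is one column for each hole, in order from right to left. The top row meets every column. The row of a particle meets the column of a hole exactly when the particle precedes the hole.

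A *corner* is a cell with no cell below it or to its right. The corners below the top row correspond to the factors ${\bullet}{\circ}$ of $\tau$, that is, to the right hops out of $\tau$.

**Tableaux.** A *(permutation) tableau* of *type* $\tau$ and *size* $|\tau|$ is a filling of the shape of $\tau$ with 0s and 1s such that:

* **(P1)** every column contains a 1;
* **(P2)** no 0 has both a 1 above it in its column and a 1 to its left in its row.

A 1 with a 1 above it is *superfluous*. A 0 with a 1 above it is *restricted*, and so is any row containing such a 0. The weight of a tableau $T$ is

$$w(T)=q^{s}\,\alpha^{-f}\,\beta^{-u}.$$

Here $s$ counts the superfluous 1s (the number of 1s minus the number of columns), $f$ counts the 1s in the top row, and $u$ counts the unrestricted rows other than the top row. Put

$$F(\tau)=\sum_{T\text{ of type }\tau}w(T),\qquad Z_n=\sum_{|\tau|=n}F(\tau).$$

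The empty word has $F(\varnothing)=1$. Also $Z_n\ge F(\bullet^n)=\beta^{-n}>0$.

**Matrices.** Let $W=(1,0,0,\dots)$ and $V=(1,1,1,\dots)^{\mathsf T}$. Let $D$ and $E$ be the matrices indexed by positive integers with

$$D_{i,i+1}=\beta^{-1},\qquad E_{ij}=\beta^{i-j}\left(\alpha^{-1}q^{j-1}\binom{i-1}{j-1}+\sum_{r=0}^{j-2}\binom{i-j+r}{r}q^r\right)\quad(j\le i),$$

and all other entries zero. Each row has finitely many nonzero entries, so all products below are defined.

**Theorem** (Corteel–Williams [2, Theorem 3.1 and its corollary]).

**(a)** *The stationary probability of the state $\tau$ is $F(\tau)/Z_n$.*

**(b)** *With $X_\bullet=D$ and $X_\circ=E$, we have $F(\tau)=WX_{\tau_1}\cdots X_{\tau_n}V$. Consequently $Z_n=W(D+E)^nV$.*

## 2. Earlier proofs, and what is new

I know of three routes to the theorem.

1. **Transfer matrices** [2]. One refines $F$ by the number of unrestricted rows and proves (b) by induction. One then checks $DE-qED=D+E$ by a binomial calculation. Part (a) follows from the matrix ansatz of Derrida, Evans, Hakim and Pasquier [4].

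2. **A Markov chain on tableaux** [3], extending work of Duchi and Schaeffer [5] for $q=0$. The chain has six transition rules. Its balance equations are checked by enumerating incoming and outgoing transitions for four classes of states, and the chain is then projected to the PASEP. This gives (a).

3. **The corner recurrence.** This is the shortest route I know. Inspecting a corner gives recurrences for $F$; see [2, §5], or Viennot's alternative tableaux [9], described in [8, §1.2]. For (a), one must then prove that these recurrences imply the balance equations. This is done by a telescoping sum of signed terms [4], or by the arguments of Brak et al. [1]. For (b), one also needs the binomial calculation above and a normal-ordering induction.

**What is new** is the Proposition of §3, which I have not found in the literature, and the proof of the theorem from it. It decomposes the probability flow, tableau by tableau, into closed walks of lengths $2$ and $n+1$.

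Like routes 2 and 3, the proof inspects a corner. In those routes the balance equations still have to be verified afterwards. Here the inspection finishes the proof of (a), which needs no recurrence, induction, signed cancellation or classification of states. For (b), one vector identity replaces both the commutation relation and normal ordering.

Several ingredients have appeared separately:

* The local operations on tableaux occur in [2, §5] and [3].
* The walk (1) below is the "tagged particle cycle" of Fayolle and Furtlehner [6, §4]. They relate it to the matrix ansatz at the level of states.
* Laborde-Zubieta [7, §3.2] deletes a row or column at a corner to count occupied corners of tree-like tableaux.
* The vector in §4 is suggested by the remark in [2, §2] that $D$ and $E$ arise from a basis of powers.

No result from these papers is assumed below.

## 3. Proof of (a)

A *move* is a pair $(T,t)$, where $T$ is a tableau of size $n$ and $t$ is a transition out of the type of $T$. Its *flux* is $w(T)\cdot\operatorname{rate}(t)$.

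The balance equation for $F$ at a state $\tau$ says that the moves whose transition leaves $\tau$ have the same total flux as the moves whose transition enters $\tau$. A closed walk enters each state as often as it leaves it. So (a) is immediate from the following.

**Proposition.** *The moves can be partitioned into classes so that, within each class, all moves have the same flux and their transitions form a closed walk.*

*Proof.* There are two kinds of class.

**Flips.** Let $T$ have type $x{\circ}{\bullet}y$. The shape of $x{\bullet}{\circ}y$ has one more cell, which is a corner. Write a 1 in it. By (P1) this 1 is superfluous, and it has no cell below it or to its right. So we obtain a tableau $T'$ with $w(T')=q\,w(T)$.

The left hop from $T$ and the reverse right hop from $T'$ form a class of flux $q\,w(T)$. Conversely, a corner containing a superfluous 1 can always be removed. So the flips partition the moves that are left hops, or right hops whose corner contains a superfluous 1.

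**Tours.** Let $S$ be a tableau of size $n-1$ and type $\sigma$. Put a marked particle in front of $\sigma$ and slide it to the right end. Turn it into a marked hole, slide it back, and turn it into a particle again:

$$\underline{\bullet}\,\sigma\to\cdots\to\sigma\,\underline{\bullet}\to\sigma\,\underline{\circ}\to\cdots\to\underline{\circ}\,\sigma\to\underline{\bullet}\,\sigma.\tag{1}$$

Sliding past an equal letter does not change the state and is not counted as a step. So (1) is a closed walk of the PASEP. It consists of one exit, one entry, and one right hop for each letter of $\sigma$.

We make each step into a move $(T,t)$. Take the starting word of the step, marked as in the table below, and insert into $S$ the row or column of the marked letter. *Fill a new row with 0s. Fill a new column with 0s, except for a 1 at the bottom.*

| step $t$ | inserted line | $w(T)/w(S)$ | rate |
|---|---|---|---|
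| $x\,\underline{\bullet}\,{\circ}\,y\to x\,{\circ}\,\underline{\bullet}\,y$, where $\sigma=x{\circ}y$ | zero row ending in a corner | $1$ | $1$ |
| $\sigma\,\underline{\bullet}\to\sigma\,\underline{\circ}$ | empty row | $\beta^{-1}$ | $\beta$ |
| $x\,{\bullet}\,\underline{\circ}\,y\to x\,\underline{\circ}\,{\bullet}\,y$, where $\sigma=x{\bullet}y$ | column with its 1 in a corner below the top row | $1$ | $1$ |
| $\underline{\circ}\,\sigma\to\underline{\bullet}\,\sigma$ | a single 1 at the end of the top row | $\alpha^{-1}$ | $\alpha$ |

Any new 1 lies in a corner, so no old entry gains a 1 above it or to its left. A new 0 has no 1 to its left (in a new row) or no 1 above it (in a new column). A new column contains a 1, and no old column gains one. Hence the enlarged filling is a tableau if and only if the original filling is, and only the new line can change the weight.

A new column has no superfluous 1 and no restricted 0. It therefore changes the weight only when its 1 is in the top row. A new row changes the weight only when it is unrestricted. This happens only when it is empty, because a 0 in a corner is restricted by (P1). This verifies the third column of the table. So **every move of the tour has flux $w(S)$.**

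**Each move outside the flips occurs in exactly one tour, exactly once.** It suffices to show that exactly one letter can be marked so that the move matches a line of the table. Deleting the row or column of that letter then recovers $S$.

* For an exit, mark the last letter. Its row is empty.
* For an entry, mark the first letter. Its column is a single cell, which contains a 1 by (P1).
* For a right hop whose corner contains a 0, mark the particle. This 0 has a 1 above it by (P1), so its whole row is zero by (P2).
* For a right hop whose corner contains a non-superfluous 1, mark the hole. The rest of its column is zero.

In each case the choice is forced, and these are the only moves the table produces. So the flips and the tours partition the moves. ∎

**Example.** Let $n=3$, and let $S$ be the tableau of type ${\bullet}{\circ}$ consisting of a column of two 1s. Its weight is $c=q/(\alpha\beta)$. Its tour is shown below, with inserted entries in bold and $\varnothing$ for the empty row. Each transition leads to the next type, cyclically, and each flux is $c$.

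$$\begin{array}{c|cccc}
\text{type}&{\bullet}\,\underline{\bullet}\,{\circ}&{\bullet}\,{\circ}\,\underline{\bullet}&{\bullet}\,\underline{\circ}\,{\circ}&\underline{\circ}\,{\bullet}\,{\circ}\\ \hline
T&\begin{matrix}1\\1\\ \mathbf 0\end{matrix}&\begin{matrix}1\\1\\ \varnothing\end{matrix}&\begin{matrix}1&\mathbf 0\\1&\mathbf 1\end{matrix}&\begin{matrix}1&\mathbf 1\\1&\end{matrix}\\ \hline
w(T)&c&c/\beta&c&c/\alpha\\
\text{rate}&1&\beta&1&\alpha
\end{array}$$

## 4. Proof of (b)

Fix a transition and add up the fluxes of its moves, class by class. The moves of the right hop $x{\bullet}{\circ}y\to x{\circ}{\bullet}y$ come from the flips and from the first and third lines of the table. The moves of an entry or exit come from a single line. This gives the familiar recurrences

$$\begin{gathered}
F(x{\bullet}{\circ}y)=qF(x{\circ}{\bullet}y)+F(x{\circ}y)+F(x{\bullet}y),\\
\alpha F({\circ}y)=F(y),\qquad \beta F(x{\bullet})=F(x).
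\end{gathered}\tag{2}$$

For a word $\tau$, let $v(\tau)$ be the column vector with entries

$$v_i(\tau)=\beta^{i-1}F(\bullet^{i-1}\tau),\qquad i\ge1.$$

By definition, $Wv(\tau)=F(\tau)$ and $v({\bullet}\tau)=Dv(\tau)$. The last relation in (2) gives $v(\varnothing)=V$. So it remains only to prove

$$v({\circ}\tau)=Ev(\tau).\tag{3}$$

Expand $F(\bullet^{i-1}{\circ}\,\tau)$ by applying (2) repeatedly at the displayed hole. Each time the hole has a particle on its left, one of three things happens: the hole passes the particle (with a factor $q$), the particle is deleted, or the hole is deleted. If the hole reaches the left end, it is deleted with a factor $\alpha^{-1}$.

The final word is $\bullet^{j-1}\tau$ when exactly $i-j$ particles have been deleted. If the hole has also passed $r$ particles, these passes and deletions can be ordered in $\binom{i-j+r}{r}$ ways. The hole then disappears next to a particle if $r\le j-2$, and at the left end if $r=j-1$. Therefore

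$$F(\bullet^{i-1}{\circ}\,\tau)=\sum_{j=1}^{i}\left(\alpha^{-1}q^{j-1}\binom{i-1}{j-1}+\sum_{r=0}^{j-2}\binom{i-j+r}{r}q^r\right)F(\bullet^{j-1}\tau).$$

Multiplying by $\beta^{i-1}$ gives (3). Hence $v(\tau)=X_{\tau_1}\cdots X_{\tau_n}V$, and applying $W$ gives the formula for $F(\tau)$. Summing over $\tau$ gives the formula for $Z_n$. All these identities hold in $\mathbb Z[q,\alpha^{\pm1},\beta^{\pm1}]$. ∎

## 5. Two by-products

The partition also explains two other known results.

**The current.** Each tour contains exactly one entry, and flips contain none. The total flux of the entries is therefore $\sum_S w(S)=Z_{n-1}$. So the stationary current is $Z_{n-1}/Z_n$, as in [4].

**The chain on tableaux.** Let each move $(T,t)$ send $T$, at the rate of $t$, to the tableau of the next move in its class. This defines a Markov chain on tableaux that projects to the PASEP, and its transition rules are those of [3, §4]. The classes are closed walks of this chain too, so $w/Z_n$ is stationary for it. This recovers the balance equations proved by case analysis in [3, §5].
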